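\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\p}{\partial}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Classical and nonclassical $1+1$ spectral problems of the
Manakov--Santini system: the complete list}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all nonclassical point symmetries of the Lax pair of the
Manakov--Santini system. Contrary to an earlier conclusion, they are not all
Lie symmetries: there are two further explicit families. The symmetries that
act on the eigenfunction fall into eight classes, of which five were known. Of
the three new spectral problems, one is classical and two are nonclassical. The
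nonclassical ones lead to linear equations and give explicit solutions that no
Lie reduction produces. We also find the general solution of the new classical
reduction, and of the known two-component reduction of Hunter--Saxton type, in
terms of one Abel equation and quadratures.
\end{abstract}

\noindent keywords: nonclassical symmetries; similarity reductions; spectral problem

\section{Introduction}

A Lie symmetry of a partial differential equation provides an ansatz with one
independent variable fewer. Bluman and Cole \cite{BC} observed that less is
needed: the vector field only has to preserve the equation on its own invariant
surfaces. Such nonclassical symmetries, or reduction operators \cite{KP}, obey
nonlinear determining equations, and a complete list is correspondingly harder
to obtain. For an integrable equation either method can be applied to the Lax
pair, and it then yields a reduced spectral problem along with the reduced
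equation \cite{Leg,EGP}.

We consider the Manakov--Santini system \cite{MS}
\begin{equation}\label{ms}
\Box u+u_x^2=0,\qquad \Box v=0,\qquad
\Box=\p_x\p_t+\p_y^2+v_x\p_x\p_y+(u-v_y)\p_x^2 ,
\end{equation}
which locally describes every Lorentzian Einstein--Weyl space of dimension three
\cite{DFK}. With $s=\lambda+v_x$, its Lax pair can be written as
\begin{equation}\label{lax}
\begin{aligned}
L\psi&=0, & L&=\p_y+s\,\p_x-u_x\p_\lambda,\\
M\psi&=0, & M&=\p_t-\lambda\p_y+(u-v_y)\p_x+u_y\p_\lambda,
\end{aligned}
\end{equation}
where $u_\lambda=v_\lambda=0$. Indeed,
\begin{equation}\label{comm}
[L,M]=u_xL-(\Box v)\,\p_x+(\Box u+u_x^2)\,\p_\lambda .
\end{equation}

Bruz\'on, Est\'evez, Gandarias and Prada \cite{BEGP} computed the Lie symmetries
of \eqref{lax} and derived five spectral problems in $1+1$ dimensions, labelled
I--V. They integrated the equations of IV and V, and they reported that the
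nonclassical method adds nothing. Later, Kruglikov and Schneider \cite{KS} found
the symmetry pseudogroup and the differential invariants of a modified form of
\eqref{ms}, together with some families of exact solutions. Baran,
Krasil'shchik, Morozov and Voj\v c\'ak \cite{BKMV} listed the Lie reductions of
the case $u=0$. Differential and hydrodynamic reductions of \eqref{ms} are
studied in \cite{Bog,Dun,PCC}, and nonclassical reductions of the related
Zabolotskaya--Khokhlov equation in \cite{CH}. We know of no later work on the
nonclassical symmetries of \eqref{lax}.

We show that the list in \cite{BEGP} is incomplete in two ways, and we complete
it. The paper is arranged as follows.
\begin{itemize}
\item Section 2 classifies the nonclassical symmetries of \eqref{lax}
(Theorem \ref{T1}).
\item Section 3 sorts the reductions into eight classes (Theorem \ref{T2}) and
derives the three new spectral problems. It also solves the new classical
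reduction and reduction II of \cite{BEGP} (Theorem \ref{T3}).
\item Section 4 contains the conclusions.
\item The two cases of Theorem \ref{T1} that give only Lie symmetries are
treated in the appendices.
\end{itemize}
All functions are real and smooth, and all statements are local. In case
distinctions we work on the dense open set where each function tested is locally
either identically zero or nowhere zero. A prime denotes the derivative of a
function of one variable.

\section{Point symmetries of the spectral problem}

Let
\[
Q=\xi_1\p_x+\xi_2\p_y+\xi_3\p_t+\xi_4\p_\lambda+\phi_1\p_u+\phi_2\p_v+\phi_3\p_\psi ,
\]
with coefficients depending on all seven variables. We assume
$(\xi_1,\xi_2,\xi_3)\ne0$, since otherwise $Q$ does not lower the number of
variables on which $u$ and $v$ depend.

\subsection{Lie symmetries}

By \cite[eq.~(2.3)]{BEGP}, the Lie point symmetries of \eqref{lax} are
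\begin{equation}\label{lie}
\begin{aligned}
\xi_1&=-\tfrac12(2\alpha-\tau')'y^2+\beta y+(2\alpha-\tau')x+\gamma,\qquad
\xi_2=\alpha y+\delta,\qquad \xi_3=\tau,\\
\xi_4&=(\alpha-\tau')'y+(\alpha-\tau')\lambda-\beta-\delta',\qquad
\phi_3=\Omega(\psi),\\
\phi_1&=2(\alpha-\tau')u+\tfrac12(\alpha-\tau')''y^2-(\beta+\delta')'y
-(\alpha-\tau')'x+\theta,\\
\phi_2&=(3\alpha-2\tau')v+(\tfrac12\alpha-\tfrac13\tau')''y^3
-(\beta+\tfrac12\delta')'y^2\\
&\quad+[(2\tau'-3\alpha)'x+\theta-\gamma']y+(2\beta+\delta')x+\sigma ,
\end{aligned}
\end{equation}
where $\tau,\alpha,\beta,\gamma,\delta,\theta,\sigma$ are arbitrary functions of
$t$. Let $\mathcal G$ be the pseudogroup generated by their flows, by the changes
of $\psi$ alone, and by the reflection $(y,\lambda,v)\mapsto-(y,\lambda,v)$,
which also preserves \eqref{lax}.

\subsection{Nonclassical symmetries}

Put $Q^u=\phi_1-\xi_1u_x-\xi_2u_y-\xi_3u_t$, define $Q^v$ in the same way, and
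put $Q^\psi=\phi_3-\xi_1\psi_x-\xi_2\psi_y-\xi_3\psi_t-\xi_4\psi_\lambda$. As in
\cite{BC,BEGP}, $Q$ is a \emph{nonclassical symmetry} if its first prolongation
$\pr Q$ annihilates $L\psi$, $M\psi$, $u_\lambda$ and $v_\lambda$ wherever these
four functions and $Q^u,Q^v,Q^\psi$ vanish. Multiplying $Q$ by a nonvanishing
function affects neither this property nor the reduction.

\begin{theorem}\label{T1}
Let $Q$ be a nonclassical symmetry of \eqref{lax}. If $(\xi_2,\xi_3)\neq0$, then
$Q$ is a multiple of a Lie symmetry. If $\xi_2=\xi_3=0$, then $Q$ is a multiple
of
\begin{equation}\label{X}
\begin{aligned}
X={}&f\,\p_x-\beta\,\p_\lambda+(\theta-\beta'y+\beta R)\,\p_u\\
&+\big(2\beta x-\beta'y^2+(\theta-\gamma')y+\sigma+fR\big)\p_v
+e^{\rho\lambda+\rho'y}\,\Omega(\psi)\,\p_\psi ,
\end{aligned}
\end{equation}
where $\beta,\gamma,\theta,\sigma,\rho$ are functions of $t$,
$f=\beta y+\gamma\ne0$, and one of the following holds:
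\begin{itemize}
\item[\rm(i)] $\Omega=0$ and $R$ is an arbitrary function of $x,y,t,u,v$;
\item[\rm(ii)] $\Omega\neq0$ and $R=\rho u-\rho'x+\tfrac12\rho''y^2$.
\end{itemize}
Conversely, all these operators are nonclassical symmetries. An operator of type
{\rm(ii)} is a multiple of a Lie symmetry if and only if $\rho=0$.
\end{theorem}

The exponential of the spectral parameter and the term $\rho u$ in $v_x$ recall
the interpolating reduction $v_x=\mathrm{const}\cdot u$ of Dunajski \cite{Dun}
and Bogdanov \cite{Bog}. That constraint leaves the number of independent
variables unchanged.

\begin{proof}
\emph{The determining equations.} Normalize the first nonzero coefficient among
$\xi_3,\xi_2,\xi_1$ to $1$, and write $a=\xi_1$, $b=\xi_2$, $c=\xi_4$. The
conditions $Q^u=Q^v=0$ fix the derivatives of $u,v$ in the normalized direction.
We call the other four first derivatives \emph{free}. On \eqref{lax},
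\begin{gather*}
Q^\psi=\phi_3-N\psi_x-K\psi_\lambda,\\
N=a-sb-(\lambda s+u-v_y)\xi_3,\qquad K=c+bu_x+(\lambda u_x-u_y)\xi_3 .
\end{gather*}
Since $N\neq0$ for generic values of the free derivatives, $\psi_\lambda$ is
also unconstrained. With $D_\lambda=\p_\lambda+\psi_\lambda\p_\psi$, invariance
of $u_\lambda=0$ reads $D_\lambda\phi_1=u_xD_\lambda a+u_yD_\lambda b$, and there
is a similar equation for $v$. Hence $a,b,\phi_1,\phi_2$ do not depend on
$\lambda$ or $\psi$.

Let $D_x=\p_x+u_x\p_u+v_x\p_v$, and define $D_y$ and $D_t$ likewise. We apply $L$
and $M$ to coefficients of $Q$ with these derivatives in place of
$\p_x,\p_y,\p_t$. The prolongation coefficients are
$\phi_1^x=D_x\phi_1-u_xD_xa-u_yD_xb$, and so on. On \eqref{lax},
\[
\pr Q(L\psi)=L\phi_3+E_1\psi_x+E_2\psi_\lambda,\qquad
\pr Q(M\psi)=M\phi_3+E_3\psi_x+E_4\psi_\lambda,
\]
where
\[
\begin{aligned}
E_1&=c+\phi_2^x-La+sLb, & E_2&=-\phi_1^x-Lc-u_xLb,\\
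E_3&=\phi_1-\phi_2^y-Ma+s(c+Mb), & E_4&=\phi_1^y-Mc-u_x(c+Mb).
\end{aligned}
\]
Both expressions must vanish on the line $Q^\psi=0$ in the
$(\psi_x,\psi_\lambda)$-plane. This means that
\begin{equation}\label{det}
(E_1,E_2,-L\phi_3)=\mu\,(N,K,\phi_3),\qquad
(E_3,E_4,-M\phi_3)=\nu\,(N,K,\phi_3)
\end{equation}
identically in the free derivatives. The multipliers $\mu,\nu$ are polynomials in
those derivatives, because either $N=1$, or $N$ and $K$ are coprime of degree
one.

For later use, note that for any function $f(y,t)$ the prolongation formula gives
\begin{equation}\label{scale}
\begin{aligned}
\pr(fQ)(L\psi)&=f\pr Q(L\psi)+f_yQ^\psi,\\
\pr(fQ)(M\psi)&=f\pr Q(M\psi)+(f_t-\lambda f_y)Q^\psi
+f_y(Q^u\psi_\lambda-Q^v\psi_x).
\end{aligned}
\end{equation}
Appendices A and B show that if $\xi_3=1$, or if $\xi_3=0$ and $b=1$, then some
$fQ$ is a Lie symmetry.

\smallskip
\emph{The case $a=1$, $b=\xi_3=0$.} Now $N=1$, $K=c$, $u_x=\phi_1$ and
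$v_x=\phi_2$. Put $\Gamma=\phi_1+c\phi_2$. Then
\[
\mu=c+D_x\phi_2,\qquad \nu=\Gamma+\lambda c-D_y\phi_2 .
\]
In $E_4=c\nu$, the coefficients of $u_t,v_t$ give $c_u=c_v=0$. The coefficients
of $u_y,v_y$ and the remaining terms give
\begin{gather}
c_\lambda=\phi_{1u}+c\phi_{2u},\qquad -c_x=\phi_{1v}+c\phi_{2v},\label{c1}\\
\phi_{1y}+c\phi_{2y}-c_t+\lambda c_y-uc_x-2c\phi_1-(\lambda+\phi_2)c^2=0.\label{c2}
\end{gather}
The equation $E_2=c\mu$ is
\begin{equation}\label{c3}
D_x\phi_1+cD_x\phi_2+c_y+(\lambda+\phi_2)c_x-\phi_1c_\lambda+c^2=0 .
\end{equation}

Suppose that $c$ depends on $\lambda$ or $\psi$. Then $c$ runs through an
interval while $x,y,t,u,v$ stay fixed. The $v$-derivative of \eqref{c2} is
\[
\phi_{1vy}+c(\phi_{2vy}-2\phi_{1v})-c^2\phi_{2v}=0,
\]
so $\phi_{2v}=\phi_{1v}=0$, and $c_x=0$ by \eqref{c1}. The $u$-derivative then
gives $\phi_{2u}=\phi_{1u}=0$ and $c_\lambda=0$ in the same way. The coefficient
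of $\lambda$ in \eqref{c2} is now $c_y-c^2$, so \eqref{c3} becomes
$\phi_{1x}+c\phi_{2x}+2c^2=0$. This cannot hold for an interval of values of $c$.

Therefore $c=c(x,y,t)$. Splitting with respect to $\lambda$, we find that
\eqref{c1}--\eqref{c3} are equivalent to
\begin{equation}\label{cG}
c_x=0,\quad c_y=c^2,\quad \Gamma_u=\Gamma_v=0,\quad
\Gamma_x=-2c^2,\quad \Gamma_y=c_t+2c\Gamma .
\end{equation}
Choose $f(y,t)\ne0$ with $f_y=-cf$. It is unique up to a factor depending on $t$.
Since $f_{yy}=0$, we have $f=\beta y+\gamma$ and $c=-\beta/f$. The general
solution for $\Gamma$ is
\[
f^2\Gamma=-2\beta^2x+(\beta\gamma'-\beta'\gamma)y+\gamma\theta-\beta\sigma ,
\]
where $\gamma\theta-\beta\sigma$ is an arbitrary function of $t$. These are the
values of $c$ and $\Gamma$ for $X/f$, whatever $R$ is. If $\phi_3=0$, then
\eqref{det} imposes nothing more, $\phi_2$ is arbitrary, and we obtain (i).

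If $\phi_3\ne0$, put $\ell=\ln|\phi_3|$. The remaining equations are $L\ell=-\mu$
and $M\ell=-\nu$. In the second, the coefficients of $u_t,v_t,u_y,v_y$ give
\[
\ell_u=\ell_v=0,\qquad \ell_\lambda=\phi_{2u},\qquad \ell_x=-\phi_{2v}.
\]
Thus $\rho:=\ell_\lambda$ and $\ell_x$ depend on $x,y,t$ only. It follows that
$\rho_x=0$ and $\phi_2=\rho u-\ell_xv+\omega(x,y,t)$. What is left of
$M\ell=-\nu$ is
\[
\ell_t-\lambda\ell_y+u\ell_x=-\Gamma-\lambda c+\rho_yu-\ell_{xy}v+\omega_y .
\]
The coefficients of $\lambda^2$, $u$, $\lambda$ and $1$ give, in this order,
\[
\rho_y=0,\qquad \ell_x=0,\qquad \ell_y=\rho'+c,\qquad
\ell_t=\rho'\lambda+\omega_y-\Gamma .
\]
The equation $L\ell=-\mu$ then reduces to $\omega_x=-2c-\rho'$. None of these
derivatives of $\ell$ depends on $\psi$. For a suitable choice of the free factor
in $f$ we therefore have $f\phi_3=e^{\rho\lambda+\rho'y}\Omega(\psi)$.

With $R$ as in (ii), the function $\hat\omega=\phi_2-R$ depends on $x,y,t$ only,
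and the conditions on $\omega$ become $\hat\omega_x=-2c$ and
$\hat\omega_y=\Gamma-f_t/f$. By \eqref{cG}, $f\Gamma+\beta\hat\omega$ has
$x$-derivative $0$ and $y$-derivative $-\beta'$. So it equals $\theta-\beta'y$
for some $\theta(t)$. Then $(f\hat\omega)_x=2\beta$ and
$(f\hat\omega)_y=\theta-\gamma'-2\beta'y$, whence
\[
f\hat\omega=2\beta x-\beta'y^2+(\theta-\gamma')y+\sigma(t).
\]
Thus $fQ$ is \eqref{X} of type (ii). Each step is reversible, which proves the
converse.

Finally, for $\rho=0$ an operator of type (ii) is \eqref{lie} with
$\tau=\alpha=\delta=0$. For $\rho\ne0$ the ratio $\phi_3/\xi_1$ depends on
$\lambda$, which never happens in \eqref{lie}.
\end{proof}

\section{Similarity reductions of the spectral problem}

As in \cite{BEGP}, we first take $\phi_3\neq0$. The line $Q^\psi=0$ then misses
the origin of the $(\psi_x,\psi_\lambda)$-plane. By \eqref{comm}, the reduced
pair is therefore compatible exactly when the ansatz solves both equations
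\eqref{ms}. The case $\phi_3=0$ is discussed at the end of the section.

\begin{theorem}\label{T2}
Up to a factor, every nonclassical symmetry of \eqref{lax} with $\phi_3\neq0$
lies in exactly one of the following eight $\mathcal G$-invariant classes.
\begin{center}
\begin{tabular}{ll@{\qquad}ll}
\rm I & \eqref{lie}, $\tau\ne0$ &
\rm IV & \eqref{lie}, $\tau=\alpha=\delta=0$, $\beta\neq0$\\
\rm II & \eqref{lie}, $\tau=0$, $\alpha'\ne0$ &
\rm V & \eqref{lie}, $\tau=\alpha=\delta=\beta=0$, $\gamma\ne0$\\
$\mathrm{II}_0$ & \eqref{lie}, $\tau=0$, $\alpha=\mathrm{const}\ne0$ &
\rm VI & \eqref{X}, $\rho\ne0$, $\beta=0$\\
\rm III & \eqref{lie}, $\tau=\alpha=0$, $\delta\ne0$ &
\rm VII & \eqref{X}, $\rho\ne0$, $\beta\ne0$
\end{tabular}
\end{center}
Up to a factor and the action of $\mathcal G$, the operators in
$\mathrm{II}_0$, {\rm VI} and {\rm VII} are
\begin{align*}
X_{\mathrm{II}_0}&=2x\p_x+y\p_y+\lambda\p_\lambda+2u\p_u+3v\p_v+\p_\psi,\\
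X_{\rm VI}&=\p_x+\theta(t)\p_u+(u+\theta(t)y)\p_v+e^\lambda\p_\psi,\\
X_{\rm VII}&=y\p_x-\p_\lambda+u\p_u+(2x+yu)\p_v+e^\lambda\p_\psi .
\end{align*}
\end{theorem}

Classes I--V are those of \cite{BEGP}. The reduced variables given there for
$\tau=0$, $\alpha\neq0$ involve division by $\alpha'/\alpha$, so they do not
cover $\mathrm{II}_0$.

\begin{proof}
The list is exhaustive by Theorem \ref{T1}. If two Lie symmetries with
$\xi_2\neq0$ are proportional, the factor depends only on $y,t$, and it is
constant by \eqref{scale}. So the classes are disjoint. In an element of
$\mathcal G$, the new $t$ is a function of $t$. The new $y$, $x$, $\lambda$ are
multiples of the old ones by functions of $t$, plus terms in $t$ (for $y$) or in
$y,t$ (for $x$ and $\lambda$). Such maps preserve each condition in the table.
The change $\psi\mapsto\int d\psi/\Omega$ makes $\Omega=1$.

\emph{Class $\mathrm{II}_0$.} Scale $\alpha$ to $1$, and give $y,\lambda,x,u,v$
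the weights $1,1,2,2,3$. The terms of \eqref{lie} containing $(\delta,\beta)$,
$(\gamma,\theta)$ and $\sigma$ are vector fields $Y_1,Y_2,Y_3$ with
$[X_{\mathrm{II}_0},Y_j]=-jY_j$. The flow of a suitable multiple of $Y_j$ removes
$Y_j$ and alters only the terms with larger $j$. Three such steps give
$X_{\mathrm{II}_0}$.

\emph{Classes {\rm VI} and {\rm VII}.} By Theorem \ref{T1}, a transformed
operator is again a multiple of one of the form \eqref{X}. Its $\rho$ and $f$ can
be read from $\phi_3/\xi_1$. We apply the following symmetries in turn.
\begin{itemize}
\item The flow with $\alpha=\alpha_0(t)$ replaces $\rho$ by $e^{-\alpha_0}\rho$,
and the reflection changes its sign. So we may take $\rho=1$.
\item If $\beta\neq0$, the flow that shifts $y$ by $\gamma/\beta$ makes
$\gamma=0$.
\item The flow that shifts $\lambda$ by $-\beta_0(t)$ and $x$ by $\beta_0y$
multiplies $f$ by $e^{-\beta_0}$. Absorbing a sign in $\Omega$, we get $f=1$ or
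$f=y$.
\item The map $(u,v)\mapsto(u+\theta_0,v+\theta_0y)$ replaces $(\theta,\sigma)$
by $(\theta-\beta\theta_0,\sigma-\gamma\theta_0)$. It removes $\sigma$ if $f=1$,
and $\theta$ if $f=y$.
\item The map $(x,v)\mapsto(x+\gamma_0,v-\gamma_0'y)$ replaces $\sigma$ by
$\sigma-2\beta\gamma_0$. It removes $\sigma$ if $f=y$.\qedhere
\end{itemize}
\end{proof}

\subsection*{$\mathrm{II}_0$. Reduction for $\tau=0$ and constant $\alpha\neq0$}

\begin{itemize}
\item Reduced variables: $z=x/y^2$ and $t$.
\item Spectral parameter: $\Lambda=\lambda/y+z$.
\item Reduced fields:
\[
u=y^2\big(F(z,t)+\tfrac12z^2\big),\quad v=y^3\big(H(z,t)+\tfrac32z^2\big),\quad
\psi=\ln|y|+\Phi(z,t,\Lambda).
\]
\item Reduced spectral problem: put $G=F-H$ and $D=\p_t+(F-3H)\p_z$. The
equations $yL\psi=0$ and $(M-2zyL)\psi=0$ are the case $\eps=0$ of
\begin{equation}\label{lax2}
\begin{aligned}
(\Lambda+H_z)\Phi_z-G_z\Phi_\Lambda+e^{-\eps t}&=0,\\
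D\Phi+(\Lambda^2-\eps\Lambda+3G)\Phi_\Lambda-e^{-\eps t}(\Lambda+z)&=0 .
\end{aligned}
\end{equation}
\item Reduced equations:
\begin{equation}\label{sys2}
DH_z+H_z^2+\eps H_z+3G=0,\qquad DG_z+G_z(G_z+2H_z+2\eps)=0 .
\end{equation}
\end{itemize}
For $\eps=1$, \eqref{lax2} and \eqref{sys2} are reduction II, that is, equations
(3.9) and (3.10) of \cite{BEGP}, whose eigenfunction is $e^\Phi$. There the case
$F=H$ is identified as a modified Hunter--Saxton equation, and the system is left
unsolved. We solve it for both values of $\eps$, starting from the Lagrangian
coordinates that are customary for the Hunter--Saxton equation \cite{HS}. Write
$\{w,t\}=w_{ttt}/w_t-\tfrac32(w_{tt}/w_t)^2$ for the Schwarzian derivative.

\begin{theorem}\label{T3}
Take functions $A(r)$, $B(r)$, $C(r)$, $w_0(t)$, $z_0(t)$ with $C(0)\neq0$ and
$w_0'(t_0)\ne0$. Let $w(r,t)$ solve the Abel equation
\begin{equation}\label{abel}
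w_r=P(r,w):=A(r)w^2-B(r)w^3,\qquad w(0,t)=w_0(t),
\end{equation}
and put
\begin{equation}\label{sol}
\begin{gathered}
J=e^{\eps t}w_t\Big(C(r)-B(r)\int_{t_0}^te^{-\eps t}w_t\,dt\Big),\qquad
z=z_0(t)+\int_0^rJ\,dr,\\
G=\tfrac16\{w,t\}+\tfrac1{12}\eps^2,\qquad H=\tfrac12(G-z_t),\qquad F=G+H .
\end{gathered}
\end{equation}
Near $(r,t)=(0,t_0)$ these formulas define a solution $F(z,t)$, $H(z,t)$ of
\eqref{sys2}. Every smooth solution of \eqref{sys2} is locally of this form.
\end{theorem}

\begin{proof}
For given $F$ and $H$, use coordinates $(r,t)$ in which $z_t=F-3H=G-2H$, so that
$D=\p_t$. Put $J=z_r$ and $p=-H_z$. The $r$-derivative of $z_t=G-2H$ is the first
equation below. Since $G_z=G_r/J$, system \eqref{sys2} is then equivalent to the
other two:
\begin{equation}\label{lag}
J_t=2pJ+G_r,\qquad p_t=p^2-\eps p+3G,\qquad G_{rt}=(4p-2\eps)G_r .
\end{equation}
We shall use the infinitesimal chain rule for the Schwarzian: if $w_r=P(r,w)$ for
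any function $P$, then $\p_r\{w,t\}=P_{www}w_t^2$.

Given \eqref{abel} and \eqref{sol}, define
\begin{equation}\label{p}
p=\frac\eps2+\frac{w_{tt}}{2w_t}.
\end{equation}
The second equation of \eqref{lag} is the definition of $G$. The chain rule gives
$G_r=-Bw_t^2$, and the third equation follows. The first follows by
differentiating $J$. Also $H_r=\frac12(G_r-J_t)=-pJ$, so $p=-H_z$. Since
$J(0,t_0)\neq0$, we have a solution of \eqref{sys2}.

Conversely, start from a solution, and define $w$ by \eqref{p} with $w(r,t_0)=0$
and $w_t(r,t_0)=1$. The second equation of \eqref{lag} gives the formula for $G$.
The third says that $G_r/w_t^2$ is independent of $t$; call it $-B(r)$. As
$w_t\neq0$, we can write $w_r=P(r,w)$, and the chain rule gives $P_{www}=-6B$.
The initial conditions give $P(r,0)=P_w(r,0)=0$, so $P$ has the form
\eqref{abel}. The first equation of \eqref{lag} is linear in $J$, and its
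solution is the one in \eqref{sol}.
\end{proof}

The same Abel equation solves the spectral problem. Put $W=w+w_t/(\Lambda-p)$.
By \eqref{lag} and \eqref{p}, $W$ is annihilated by
$D+(\Lambda^2-\eps\Lambda+3G)\p_\Lambda$. Since $p_r=\frac12P_{ww}w_t$, Taylor's
formula gives
\[
\Big(\p_r-\frac{G_r}{\Lambda-p}\,\p_\Lambda\Big)W
=P+P_w(W-w)+\tfrac12P_{ww}(W-w)^2-B(W-w)^3=P(r,W).
\]
In the coordinates $(r,t,W)$ the two vector fields in \eqref{lax2} are therefore
multiples of $\p_r+P(r,W)\p_W$ and $\p_t$. Hence $\Phi$ is a quadrature plus an
arbitrary function of the first integral of \eqref{abel}. The substitution
$1/w+\int A\,dr$ turns \eqref{abel} into the chordal L\"owner equation, which also
governs hydrodynamic reductions \cite{GT,PCC}.

As an application, take $\eps=0$ and $u=0$, that is, $F=-z^2/2$. For $V=v/y^3$,
system \eqref{sys2} becomes
\[
V_{zt}+(4z^2-3V)V_{zz}+V_z^2-6zV_z+6V=0 .
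\]
Up to the sign of $t$, this is one of the reductions listed as nontrivial in
\cite[Table~1]{BKMV}. The condition $F=-z^2/2$ means $z_t=z^2+3G$, which is the
Riccati equation satisfied by $p$. Where $z\ne p$, that is, where $V_z\neq2z$, we
thus have
\[
z=\frac{w_{tt}}{2w_t}+\frac{w_t}{W_0(r)-w},\qquad V=z^2-\tfrac16\{w,t\}.
\]
Then $z_r/w_t=B(W_0-w)-(W_0'-P(r,W_0))/(W_0-w)^2$. Comparison with \eqref{sol}
shows that these formulas give a solution exactly when $W_0$ also solves the Abel
equation and $B\ne0$.

\subsection*{VI. Reduction for $\rho\neq0$, $\beta=0$}

\begin{itemize}
\item Reduced variables: $y$ and $t$. The spectral parameter $\lambda$ is
unchanged.
\item Reduced fields:
\[
u=\theta x+F(y,t),\quad v=\tfrac12\theta x^2+(F+\theta y)x+H(y,t),\quad
\psi=xe^\lambda+\Phi(y,t,\lambda).
\]
\item Reduced spectral problem:
\begin{equation}
\begin{aligned}
\Phi_y-\theta\Phi_\lambda+(\lambda+F+\theta y)e^\lambda&=0,\\
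\Phi_t-\lambda\Phi_y+F_y\Phi_\lambda+(F-H_y)e^\lambda&=0 .
\end{aligned}
\end{equation}
\item Reduced equations:
\begin{equation}
\begin{gathered}
F_{yy}+\theta'+\theta^2=0,\\
H_{yy}-\theta H_y+F_t+(F+\theta y)F_y+2\theta F+(\theta'+\theta^2)y=0 .
\end{gathered}
\end{equation}
Thus $F$ is quadratic in $y$, and $H$ follows by two quadratures in $y$.
\end{itemize}

\subsection*{VII. Reduction for $\rho\neq0$, $\beta\neq0$}

\begin{itemize}
\item Reduced variables: $y$ and $t$.
\item Spectral parameter: $\Lambda=\lambda+x/y$.
\item Reduced fields:
\begin{equation}\label{ans7}
u=e^{x/y}F(y,t),\qquad v=\frac{x^2}{y}+yu+H(y,t),\qquad
\psi=-e^\lambda+\Phi(y,t,\Lambda).
\end{equation}
\item Reduced spectral problem: the equations $yL\psi=0$ and
$(M-\frac xyL)\psi=0$ become
\begin{equation}\label{lax7}
y\Phi_y+\Lambda\Phi_\Lambda+e^\Lambda F=0,\qquad
\Phi_t-\Lambda\Phi_y-\frac{H_y}{y}\Phi_\Lambda-e^\Lambda F_y=0 .
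\end{equation}
\item Reduced equations: with $S=F_t+yF_{yy}-H_yF/y$, substitution of
\eqref{ans7} gives
\[
\Box u+u_x^2=\frac{e^{x/y}}{y}\,S,\qquad \Box v=e^{x/y}S+H_{yy}-\frac{2H_y}{y}.
\]
The reduced system is therefore
\begin{equation}\label{heat}
H_y=n(t)y^2,\qquad F_t+yF_{yy}=n(t)\,yF ,
\end{equation}
where $n$ is arbitrary.
\end{itemize}
So a dispersionless system reduces to a linear parabolic equation. If
$\kappa'+\kappa^2=n$, then $F=e^{\kappa(t)y}$ solves \eqref{heat}, and
$\Phi=-\mathrm{Ei}(\Lambda+\kappa y)$ solves \eqref{lax7}, where $\mathrm{Ei}$ is
the exponential integral. For fixed $H$, these pairs $(F,\Phi)$ can be superposed
linearly. The resulting solutions go beyond the classical method.

\begin{proposition}
For distinct constants $t_1,t_2,t_3$, the functions
\[
u=e^{x/y}\sum_{j=1}^3e^{y/(t-t_j)},\qquad v=\frac{x^2}{y}+yu
\]
solve \eqref{ms}. They are not invariant under any symmetry \eqref{lie} that acts
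nontrivially on $(x,y,t,u,v)$.
\end{proposition}

\begin{proof}
They have the form \eqref{ans7} with $H=0$, and $F$ satisfies \eqref{heat} with
$n=0$. Suppose that they are invariant under a field $Q$ of the form \eqref{lie}.
In $Q^u=0$, the coefficient of $xe^{x/y}$ gives $\alpha=\tau'$ and $\delta=0$. The
terms without $e^{x/y}$ then give $\theta=\beta'=0$. On the graph of the solution,
\[
0=Q\big(v-yu-x^2/y\big)=\tfrac16\tau'''y^3-\gamma'y+\sigma-2\gamma x/y ,
\]
so $\gamma=\sigma=0$ and $\tau$ is a polynomial of degree at most two. What
remains of $Q^u=0$ is
\[
0=\tau F_t+\tau'yF_y+(\beta-\tfrac12\tau''y)F
=\sum_{j=1}^3\Big(\beta-\frac{\tau(t_j)\,y}{(t-t_j)^2}\Big)e^{y/(t-t_j)} .
\]
Hence $\beta=0$, and $\tau$ has three zeros, so $\tau=0$.
\end{proof}

\subsection*{Reductions with $\phi_3=0$}

For a Lie symmetry, taking $\Omega=0$ only deletes the terms of the reduced pair
that contain no derivative of $\Phi$. For family (i) of Theorem \ref{T1}, write
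$\Gamma=-2c^2x+\Gamma_0(y,t)$ as in \eqref{cG}. Whatever $R$ is, the invariant
functions satisfy
\[
u+cv=-c^2x^2+\Gamma_0x+U(y,t),\qquad \psi=\Phi(y,t,\Lambda),\qquad
\Lambda=\lambda-cx .
\]
The equations $L\psi=0$ and $(M+cxL)\psi=0$ become
\[
\Phi_y-(c\Lambda+\Gamma_0)\Phi_\Lambda=0,\qquad
\Phi_t-\Lambda\Phi_y+(U_y-cU)\Phi_\Lambda=0 .
\]
Only one of the two reduced fields appears here, which explains why $R$ is
arbitrary.

\section{Conclusions}

\begin{itemize}
\item The nonclassical point symmetries of the Manakov--Santini Lax pair are the
Lie symmetries and the two families \eqref{X}. This corrects the statement in
\cite{BEGP} that only Lie symmetries occur.
\item The reductions with $\phi_3\ne0$ form eight classes. The spectral problems
$\mathrm{II}_0$, VI and VII are absent from the earlier list.
\item Reductions II and $\mathrm{II}_0$ are solved in general by one Abel
equation and quadratures. Reduction VI is solved by quadratures. Reduction VII is
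a linear parabolic equation, and it yields solutions with none of the symmetries
\eqref{lie}. We have not integrated reduction I.
\item The classification concerns the Lax pair. The system \eqref{ms} alone has
further reductions, similar to those in \cite{CH}. An example is
$u=-\wp(y)x^2+F(y,t)$, $v=H(y,t)$ with $\wp''=6\wp^2$. By \eqref{cG}, it lifts to
\eqref{lax} only when $\wp$ is rational.
\end{itemize}

\appendix
\section{The case $\xi_3=1$}

The free derivatives are $u_x,u_y,v_x,v_y$, and
\begin{gather*}
N=a-u+v_y-(\lambda+b)s,\qquad K=c+(\lambda+b)u_x-u_y,\\
E_1=c+D_x\phi_2-(s+v_x)D_xa-D_ya+sD_yb+(s^2-v_y)D_xb .
\end{gather*}
By \eqref{det}, $E_1$ vanishes when $v_y$ is eliminated using $N=0$. The
coefficient of $u_y$ is $sb_u-a_u$, so $a_u=b_u=0$. The coefficients of $u_x$,
$v_x^3$ and $v_x^2$ then give, successively,
\[
\phi_{2u}=0,\qquad b_v=0,\qquad b_x=2a_v .
\]
Now $E_1$ has degree one, and $\mu$ is its coefficient of $v_y$, namely
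$\mu=-a_v-b_x=-3a_v$. The $u$-derivative of $E_1=\mu N$ gives $c_u=3a_v$. The
coefficient of $u_y$ in $E_2=\mu K$ gives $b_x-c_u=-\mu$, that is, $-a_v=3a_v$.
Hence $a_v=b_x=c_u=\mu=0$.

The equation $E_1=0$ now says that
\[
\phi_{2v}=2a_x-b_y,\qquad c=(a_x-b_y)\lambda+a_y-\phi_{2x}.
\]
In $E_2=0$, the coefficient of $v_y$ gives $c_v=0$, and so $a_{xx}=0$. The
coefficients of $v_x$ and $\lambda$ give
\begin{equation}\label{A1}
\phi_{1v}=-c_x,\qquad c_x=b_{yy}-a_{xy}.
\end{equation}
Next,
\[
E_3=\phi_1-\phi_{2y}-a_t-ua_x+(2b_y-a_x)v_y+s(a_y+c+b_t-\lambda b_y).
\]
Thus $\nu=2b_y-a_x$, and
\[
a_y+c+b_t-\lambda b_y=-(\lambda+b)\nu,\qquad
\phi_1-\phi_{2y}-a_t-ua_x=(a-u)\nu .
\]
The $x$-derivative of the first equation is $c_x=-a_{xy}$, so $b_{yy}=0$ by
\eqref{A1}. The $v$-derivative of the second is $\phi_{1v}=2a_{xy}$, whereas
\eqref{A1} gives $\phi_{1v}=a_{xy}$. Hence $a_{xy}=0$ and $\nu=\nu(t)$.

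Finally, $L\phi_3=0$ gives $\phi_{3u}=\phi_{3v}=0$. So $u_t$ and $v_t$ do not
occur in \eqref{det}, which therefore holds without the conditions $Q^u=Q^v=0$.
On \eqref{lax} we have $\pr Q(L\psi)=0$ and $\pr Q(M\psi)=-\nu Q^\psi$. By
\eqref{scale}, $fQ$ is a Lie symmetry when $f=\exp\int\nu\,dt$.

\section{The case $\xi_3=0$, $\xi_2=1$}

The free derivatives are $u_x,v_x,u_t,v_t$. We have $u_y=\phi_1-au_x$,
$v_y=\phi_2-av_x$, $N=a-s$ and $K=c+u_x$. The coefficients of $u_t,v_t$ in $E_3$
at $N=0$, and in $E_4$ at $K=0$, give $a_u=a_v=c_u=c_v=0$.

Put $k=\phi_{2v}-a_x$. The equation $E_1=\mu N$ gives
\[
\phi_{2u}=0,\qquad \mu=a_x-k,\qquad c=k\lambda+c_0,\qquad
c_0=a_y+aa_x-ka-\phi_{2x}.
\]
Since $c_u=c_v=0$, the functions $k$ and $c_0$ depend only on $x,y,t$. The
equation $E_2=\mu K$ gives $k_x=0$ and
\begin{equation}\label{B1}
\phi_{1u}=2k,\qquad \phi_{1v}=-c_{0x}=k_y+\mu k,\qquad
\phi_{1x}=-c_{0y}-\mu c_0 .
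\end{equation}
Before $v_y$ is eliminated,
\[
E_3=\phi_1-\phi_{2y}-a_t-ua_x-kv_y+s(a_y+c).
\]
With $m=ka+a_y+c_0$, the equation $E_3=\nu N$ therefore gives $\nu=-k\lambda-m$
and
\begin{equation}\label{B2}
\phi_1=\phi_{2y}+k\phi_2+a_t+ua_x-am .
\end{equation}
We compare the derivatives of \eqref{B2} with \eqref{B1}.
\begin{itemize}
\item The $u$-derivative gives $a_x=2k$. Hence $\mu=k$, $\phi_{2v}=3k$ and
$\phi_{2x}=m-2c_0$.
\item The $v$-derivative gives $3(k_y+k^2)=k_y+k^2$. Hence $k_y=-k^2$ and
$\phi_{1v}=c_{0x}=m_x=0$.
\item The $x$-derivative gives $c_{0y}+kc_0=m_y-km+2k_t$.
\end{itemize}
Before $u_y$ is eliminated,
\[
E_4=\phi_{1y}+ku_y-c_t+\lambda c_y-u_x(a_y+c).
\]
The coefficient of $\lambda$ in $E_4=\nu K$ at $u_x=0$ gives
$c_{0y}+kc_0=k_t-km$. Consequently $m_y=-k_t$, and there is a function
$f(y,t)\neq0$ with $f_y=kf$ and $f_t=-mf$.

The equation $-M\phi_3=\nu\phi_3$ gives $\phi_{3u}=\phi_{3v}=0$, and then
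$-L\phi_3=k\phi_3$ gives $\phi_{3x}=\phi_{3\lambda}=0$. So $u_y$ and $v_y$ enter
\eqref{det} only through the terms $-kv_y$ in $E_3$ and $ku_y$ in $E_4$. On
\eqref{lax}, without imposing $Q^u=Q^v=0$, we therefore have
\[
\pr Q(L\psi)=-kQ^\psi,\qquad
\pr Q(M\psi)=(k\lambda+m)Q^\psi-k(Q^u\psi_\lambda-Q^v\psi_x).
\]
By \eqref{scale}, $fQ$ is a Lie symmetry.

\end{document}
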